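# QUADRATIC DISTANCES WITH ESTIMATED PARAMETERS: EXACT CONDITIONS FOR THE CHI-STAR LAW

Claude

*Autonomous unpublished manuscript*

For a fixed kernel, the quadratic distance between a sample and a fitted parametric model is asymptotically a weighted sum of chi-squared variables. We let the kernel change with the sample size and find necessary and sufficient conditions for this approximation to remain valid, whatever the degrees of freedom. In a regular model they are a Lindeberg condition on the score-centered kernel and a law of large numbers for its diagonal. In exponential families of growing dimension a third condition, on the leverage function, appears. The resulting criterion holds with up to $o(n^{2/3})$ parameters, and this order is sharp.

**1. Introduction.** Many goodness-of-fit statistics are quadratic forms in the difference between the empirical distribution $\hat F$ and a fitted model $G_{\hat\theta}$:
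$$d_K(\hat F,G_{\hat\theta})=\iint K(x,y)\,d(\hat F-G_{\hat\theta})(x)\,d(\hat F-G_{\hat\theta})(y).$$
The main result of Lindsay, Markatou, Ray, Yang and Chen (2008), their Theorem 4, is that $nd_K(\hat F,G_{\hat\theta})$ converges under the null to the chi-star variable $\chi^*(\lambda)=\sum\lambda_jZ_j^2$. Here the $Z_j$ are independent standard normals and the $\lambda_j$ are the eigenvalues of the score-centered kernel. The kernel and the model are fixed, and the proof uses three derivatives of the score-centered kernel in the parameter.

In practice the kernel is tuned to the sample size, and larger samples are fitted with larger models. We ask exactly when the chi-star approximation survives, and give three answers.

- For a model that is differentiable in quadratic mean, and kernels that are stable near the true parameter, it holds if and only if a Lindeberg condition (L) and a diagonal condition (D) hold (Theorem 1).
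- For a class of exponential families with up to $o(n^{2/3})$ parameters, it holds if and only if (L), (D) and a bias condition (B) hold. This is false at order $n^{2/3}$ (Theorem 2).
- If the estimator is rounded and the diagonal is removed, (L) alone is the criterion, and the kernel may depend on the parameter in any way (Theorem 3).

When the diagonal is kept, we require the approximation at both sample sizes $n$ and $2n$. Section 4.3 shows that at one sample size it can hold by accident.

For fixed kernels the effect of estimation has been studied by de Wet and Randles (1987), Fan (1998), Cuparić, Milošević and Obradović (2020), Key et al. (2021) and Brück, Reimoser and Baier (2025). For varying kernels, Hall (1984) and de Jong (1987) gave conditions for a normal limit, and Fan (1994) treated shrinking bandwidths with estimated parameters. Approximations that cover all spectra at once are due to Huang et al. (2023) and, for maxima of such statistics, to Cai and Hu (2026). These last two results involve no fitted model and assume moments above the second. All of these papers give sufficient conditions. Giné and Zinn (1994) proved a converse for a fixed kernel.

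1.1. *The formal setup.* Let $X_1,X_2,\ldots$ be independent with law $G=G_\theta$, a member of a $p$-parameter model with densities $g_\vartheta$ relative to a measure $\mu$. Kernels are symmetric and measurable, and may depend on $n$. Limits are taken as $n\to\infty$. The sample size $m$ is always $n$ or $2n$, with the same kernel for both.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(G)$ or $L_2(G\times G)$, and kernels act as operators on $L_2(G)$. We write $A(\nu,\nu')=\iint A\,d\nu\,d\nu'$ and $\mathbb G_m=\sqrt m(\hat F-G)$. The centering of $A$ is $\bar A(x,y)=A(\delta_x-G,\delta_y-G)$, and $A$ is *centered* if $A=\bar A$. Put
$$W_m(A)=\frac1m\sum_{i\ne j}A(X_i,X_j),\qquad V_m(A)=\frac1m\sum_{i,j}A(X_i,X_j),\qquad \rho_A(x)=\int A(x,y)^2\,dG(y).$$

Let $K_\vartheta$ be a family of conditionally nonnegative definite kernels, with $K=K_\theta\in L_2(G\times G)$. Let $u$ be the score and $J$ the information at $\theta$, and set $P(x,y)=u(x)^TJ^{-1}u(y)$. Then $P^*=1+P$ is the kernel of the projection onto the constants and scores. The *score-centered kernel* is
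$$H=(I-P^*)K(I-P^*)=K-P^*K-KP^*+P^*KP^*,$$
where the last form defines $H$ pointwise. Its eigenvalues $\lambda_j$ are nonnegative. We put $\tau=\sum\lambda_j$ and $\sigma^2=\sum\lambda_j^2=\|H\|^2$, and assume $\sigma>0$. The spectral degrees of freedom are $\mathrm{DOF}=\tau^2/\sigma^2$. The variable $\chi^*_{\rm cen}(\lambda)=\sum\lambda_j(Z_j^2-1)$ exists even if $\tau=\infty$.

Let $\hat K$ be $K_{\hat\theta}$ centered at $G_{\hat\theta}$. The two statistics of interest are
$$T_m=V_m(\hat K)=m\,d_{K_{\hat\theta}}(\hat F,G_{\hat\theta}),\qquad T_m^\circ=W_m(\hat K).$$
They are set to zero where undefined. We write $Y_n\approx Y_n'$ if the Kolmogorov distance between the two laws tends to zero. The letter $C$ denotes constants free of $n$.

**2. The simple null.** In this section $G$ may vary with $n$, and $H$ is any centered kernel with $0<\sigma=\|H\|<\infty$. Its eigenvalues may have either sign.

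2.1. *A Lindeberg condition.* The following condition says that almost none of the variance comes from single pairs, or single observations, that can move the statistic appreciably. Expectations of kernels are taken at $(X_1,X_2)$.

DEFINITION 1. Condition (L) holds if, for every $\varepsilon>0$,
$$E\big[H^2;\ |H|>\varepsilon n\sigma\big]+E\big[\rho_H;\ \rho_H>\varepsilon n\sigma^2\big]=o(\sigma^2).\tag{L}$$

An equivalent form is $\Lambda_n\to0$, where
$$\Lambda_n=E\left[\frac{H^2}{\sigma^2}\min\left\{1,\ \frac{H^2}{n^2\sigma^2}+\frac{\rho_H(X_1)}{n\sigma^2}\right\}\right].$$
Condition (L) is unaffected if $H$ is changed by a kernel of norm $o(\sigma)$. To see this, apply the inequality
$$x^2\,\mathbb I[|x|>2t]\le4(x-y)^2+4y^2\,\mathbb I[|y|>t]$$
to the two kernels, and to the square roots of their functions $\rho$.

PROPOSITION 1. (a) *$W_n(H)\approx\chi^*_{\rm cen}(\lambda)$ if and only if* (L) *holds.*

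(b) *Let $f=f_n$ be measurable, let $D_m=m^{-1}\sum_{i\le m}f(X_i)$, and let $c_n=O(\sigma)$ be constants. Then*
$$W_m(H)+D_m+c_nn/m\approx\chi^*_{\rm cen}(\lambda)\qquad\text{for both }m=n,2n$$
*if and only if* (L) *holds, $D_n=o_p(\sigma)$ and $c_n=o(\sigma)$.*

The proof is in the Appendix.

2.2. *The excess fourth moment.* The necessity of (L) rests on the next identity. The expansion is of the kind used by de Jong (1987). What matters here is that the terms beyond the chi-star moment are nonnegative for every spectrum. Write $Q(A)$ for the centered chi-star variable built from the eigenvalues of $A$, and $(n)_k=n(n-1)\cdots(n-k+1)$.

LEMMA 1. *If $A$ is bounded and centered, and $A_{ij}=A(X_i,X_j)$, then*
$$n^4EW_n(A)^4=(n)_4\,EQ(A)^4+8(n)_2\,EA_{12}^4+16(n)_3\,E(A_{12}A_{13}+A_{12}A_{23}+A_{13}A_{23})^2 .$$

PROOF. Expand $E(\sum_{i<j}A_{ij})^4$ over multigraphs with four edges. A vertex of degree one makes the term vanish. The remaining shapes are as follows.

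| Shape | Number of terms | Expectation |
|---|---|---|
| One quadruple edge | $(n)_2/2$ | $EA_{12}^4$ |
| Two adjacent double edges | $3(n)_3$ | $EA_{12}^2A_{13}^2$ |
| Triangle with one double edge | $6(n)_3$ | $EA_{12}^2A_{13}A_{23}$ |
| Two disjoint double edges | $3(n)_4/4$ | $(\operatorname{trace}A^2)^2$ |
| Four-cycle | $3(n)_4$ | $\operatorname{trace}A^4$ |

Multiply by 16. The second and third rows combine into the square. The last two give $(n)_4EQ(A)^4$, since $EQ(A)^4=12(\operatorname{trace}A^2)^2+48\operatorname{trace}A^4$. □

**3. Composite nulls.** When $\tau<\infty$, the diagonal of the statistic is governed by the condition
$$\frac1n\sum_{i=1}^nH(X_i,X_i)=\tau+o_p(\sigma).\tag{D}$$
With $f=(H(X_1,X_1)-\tau)/\sigma$, the classical criterion for the weak law makes this explicit: $nE\min(1,f^2/n^2)\to0$ and $E[f;|f|\le n]\to0$.

3.1. *Regular models.* Here the model is fixed. We make two assumptions.

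(M) The model is differentiable in quadratic mean at the interior point $\theta$, the matrix $J$ is nonsingular, and $\sqrt m(\hat\theta-\theta)=J^{-1}\mathbb G_mu+o_p(1)$.

(K) There is an $a\in(0,1]$ with the following property. For each $R$ and all large $n$ there are a measure $\Gamma$ with $\mu$-density $\gamma$, and a kernel $\dot K\ge0$, such that
$$g_\vartheta\le\gamma,\qquad |K_\vartheta-K_{\vartheta'}|\le\dot K\cdot(\sqrt n|\vartheta-\vartheta'|)^a$$
for all $\vartheta,\vartheta'$ within $R/\sqrt n$ of $\theta$, and
$$\|K\|_\Gamma=O(\sigma),\qquad\|\dot K\|_\Gamma+E\dot K(X_1,X_1)=o(\sigma).$$
Here $\|\cdot\|_\Gamma$ is the $L_2$ norm with $\Gamma$ in place of $G$.

If the kernel does not involve the parameter, one takes $\dot K=0$. For a simple null, (K) only asks that $K$ be replaced by $\bar K$, which generates the same distance.

THEOREM 1. *Under* (M) *and* (K),
$$T_m=V_m(H)+o_p(\sigma),\qquad T_m^\circ=W_m(H)-\langle K,P\rangle+o_p(\sigma).\tag{3.1}$$

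(a) *$T_n^\circ+\langle K,P\rangle\approx\chi^*_{\rm cen}(\lambda)$ if and only if* (L) *holds.*

(b) *Let $\tau<\infty$. Then $T_m\approx\chi^*(\lambda)$ for both $m=n,2n$ if and only if* (L) *and* (D) *hold. Given* (D), *$T_n\approx\chi^*(\lambda)$ if and only if* (L) *holds.*

To recover the fixed-kernel theorem, take a bounded kernel that is uniformly Hölder in $\vartheta$, and densities with an integrable envelope near $\theta$. Then (K) holds with $\dot K=Cn^{-a/2}$, and (L) holds by dominated convergence. Condition (D) follows from the trace formula $EH(X_1,X_1)=\tau$ for continuous kernels [Lindsay et al. (2008), Lemma 1]. No derivative of the kernel or of the score is needed.

Assumption (K) cannot simply be deleted. In the $N(\vartheta,1)$ model at $\theta=0$, take $\hat\theta=\bar X+1/m$ and $K=x^2y^2+n^2xy$. Then $H=(x^2-1)(y^2-1)$ is fixed, but $T_n\ge n$.

3.2. *Many parameters.* Now let the sample space, the model and $p$ all vary with $n$. Define the leverage function and its bound by
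$$\ell(x)=P(x,x),\qquad\kappa=1+\sup_x\ell(x).$$
Since $E\ell=p$, the number $\kappa$ is of order $p$ in balanced models. To second order, the bias of the fitted density comes from $\ell$. Our third condition says that the kernel does not detect this bias:
$$\langle\ell,H\ell\rangle=o(n\sigma).\tag{B}$$

THEOREM 2. *For each $n$ let the model be a full exponential family with bounded sufficient statistic. Let $\hat\theta$ be the maximum likelihood estimator, and let the kernel be free of the parameter. Suppose that $\kappa=o(n^{2/3})$ and that the norm of $P^*$ as an operator on $L_4(G)$ stays bounded. Then $\hat\theta$ exists with probability tending to one, and the following hold.*

(a) *$T_n=V_n(H)+o_p(\sigma)$ if and only if* (B) *holds.*

(b) *Let $\tau<\infty$. Then $T_m\approx\chi^*(\lambda)$ for both $m=n,2n$ if and only if* (L), (D) *and* (B) *hold.*

*Both statements become false if $\kappa=o(n^{2/3})$ is weakened to $\kappa=O(n^{2/3})$.*

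Assumption (K) is not used here. The hypothesis on $P^*$ holds if $\sup_x\int|P^*(x,y)|\,dG(y)$ is bounded, as in the stratified models of Section 4.2. It also holds if the $L_4$ and $L_2$ norms are uniformly equivalent on the score space, as in products of copies of a fixed family.

Since $\langle\ell,H\ell\rangle\le\sigma\operatorname{Var}\ell$, condition (B) holds for every kernel if $\kappa=o(\sqrt n)$, or if $\ell$ is constant. The exponent $2/3$ is the one found by Portnoy (1988) for the likelihood ratio test of a point hypothesis within an exponential family.

3.3. *Arbitrary kernel families.* For a fixed model, Le Cam's device of discretizing the estimator removes (K) altogether. Let $\tilde\theta$ be the point of $n^{-1/2}\mathbb Z^p$ nearest to $\hat\theta$. Write $H_\vartheta$, $\lambda(\vartheta)$ and $\Lambda_n(\vartheta)$ for the quantities above, computed with $\vartheta$ in place of $\theta$.

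THEOREM 3. *Assume* (M), *and let $\vartheta\mapsto\sqrt{g_\vartheta}$ be continuously differentiable in $L_2(\mu)$ near $\theta$. For each $n$ and $\vartheta$ let $K_\vartheta\in L_2(G_\vartheta\times G_\vartheta)$ be any kernel with $H_\vartheta\ne0$. The following are equivalent.*

(i) *The Kolmogorov distance between the conditional law of $W_n(H_{\tilde\theta})$ given $\tilde\theta$ and the law $\chi^*_{\rm cen}(\lambda(\tilde\theta))$ tends to zero in probability.*

(ii) *$\Lambda_n(\tilde\theta)\to0$ in probability.*

Here the statistic, its reference distribution and the criterion are all evaluated at the fitted parameter.

**4. Examples.** We first apply Theorem 1, and then show that the restrictions in the theorems are needed.

4.1. *Smoothing kernels.* Let $K(x,y)=k((x-y)/h)$ on $\mathbb R^d$, where $k$ is continuous, integrable and positive definite, $k(0)=1$, and $h=h_n\to0$. Assume (M), and suppose that the Lebesgue densities have a bounded integrable envelope near $\theta$.

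PROPOSITION 2. *In this setting $T_n\approx\chi^*(\lambda)$ if and only if $n^2h^d\to\infty$, that is, if and only if $\mathrm{DOF}=o(n^2)$.*

PROOF. A change of variables gives $\|K\|^2\sim h^d\int k^2\int g_\theta^2$ and $\|K\|_\Gamma^2=O(h^d)$. The operator norm of $K$ is at most $\sup_x\int|K(x,y)|\,dG(y)=O(h^d)$. As $P^*$ has fixed rank, $\|H-K\|$, $E|H(X_1,X_1)-1|$ and $|\tau-1|$ are all $O(h^d)$. Hence $\sigma\asymp h^{d/2}$, $\mathrm{DOF}\asymp h^{-d}$, and (K) and (D) hold. We may also check (L) on $K$.

Now $\rho_K\le C\sigma^2$ and $|K|\le1$, so (L) holds if $n\sigma\to\infty$. If $n\sigma$ is bounded along a subsequence, then (L) fails, because $E[K^2;|K|>1/2]\asymp h^d$. □

The moment conditions of Hall (1984) and Huang et al. (2023) require $nh^d\to\infty$ here, which is $\mathrm{DOF}=o(n)$. Without estimated parameters, the scale $n^2h^d$ is familiar from Jammalamadaka and Janson (1986).

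4.2. *Stratified tables.* In both examples $G$ is uniform, there are $k$ strata, and $\sup_x\int|P^*(x,y)|\,dG(y)\le3$.

4.2.1. *The threshold $n^{1/2}$.* Observe $(j,a)\in\{1,\ldots,k\}\times\{-1,0,1\}$. Take as sufficient statistics the stratum indicators and their products with $a$. Then $\ell=k(1+3a^2/2)-1$. For $K=a^2a'^2$ we have $H=(a^2-2/3)(a'^2-2/3)$, so (L) and (D) hold, and $\langle\ell,H\ell\rangle=\sigma k^2/2$. Within the range of Theorem 2, the approximation therefore holds at $n$ and $2n$ exactly when $k=o(\sqrt n)$.

4.2.2. *The threshold $n^{2/3}$.* Observe $(j,a,b)\in\{1,\ldots,k\}\times\{-1,1\}^2$, and fit the model in which $a$ and $b$ are independent given $j$. Then
$$P^*=k\,\mathbb I[j=j'](1+aa'+bb'),\qquad\kappa=3k=p+1.$$
Take $K=H=k\,\mathbb I[j=j']aa'bb'$, so that $\chi^*(\lambda)=\chi^2_k$ and $\sigma^2=k$. Let $k\sim cn^{2/3}$ with $c>0$. Since $\ell$ is constant, $H(x,x)=\rho_H=k$ and $|H|\le k$, conditions (L), (D) and (B) all hold. In particular $V_n(H)\approx\chi^2_k$.

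Let stratum $j$ have $N_j$ observations, and let $Y_j=\sum(a_i-\bar a_j)(b_i-\bar b_j)$ be its centered sum of products. Then $T_n=(k/n)\sum_jY_j^2$. Given the counts, the $Y_j$ are independent, with $EY_j^2=(N_j-1)_+$ and $EY_j^4\le CN_j^2$. So the conditional variance of $T_n$ has expectation $O(k)$.

With probability tending to one no stratum is empty, and then the conditional mean is $k-k^2/n$. Every limit law of $(T_n-k)/\sqrt k$ therefore has mean $-c^{3/2}$, and $T_n\not\approx\chi^2_k$. This proves the last assertion of Theorem 2.

4.3. *Why two sample sizes?* Consider Pearson's statistic for a simple null with $N=2n^3$ cells, formed by partitioning a fixed interval. Give half of the cells probability $g=(1+\varepsilon)/N$ and the rest $g=(1-\varepsilon)/N$, where $\varepsilon^2/(1-\varepsilon^2)=2n/N$.

With probability tending to one no two observations share a cell, so $T_m=m^{-1}\sum1/g(X_i)-m$. The variable $1/g(X_1)$ takes two values with nearly equal probabilities, and has mean $N$ and variance $2nN$. Thus $(T_m-N+1)/\sqrt{2N}$ is asymptotically normal with mean zero and variance $n/m$. The $\chi^2_{N-1}$ approximation is correct at $m=n$ although (L) and (D) both fail, and it is wrong at $m=2n$.

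**5. Final comments.** The three conditions correspond to three ways in which a quadratic distance test can lose its calibration: influential observations or pairs, an unstable diagonal, and bias in the fitted model. The degrees of freedom alone do not detect them. The test of Section 4.2.1 fails with one degree of freedom, while those of Section 4.1 tolerate nearly $n^2$.

Our results concern the null distribution and give no rates. For growing dimension they cover only exponential families. Beyond $n^{2/3}$ parameters, Section 4.2.2 shows that a further centering is required, and we have not determined it in general.

## APPENDIX: PROOFS

### A.1. Proof of Proposition 1.

Normalize so that $\sigma=1$. Realize $Q(A)$ as the double Wiener–Itô integral of $A$, so that $E(Q(A)-Q(A'))^2=2\|A-A'\|^2$. Each moment of $Q(A)$ is bounded over $\|A\|\le1$. Also $\sup_x\Pr(|Q(H)-x|\le t)\le C\sqrt t$ [Carbery and Wright (2001)].

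Arguing along subsequences, we may assume that $Q(H)$ converges in law, with all moments, to a variable $Q_\infty$. This limit has a continuous distribution function, mean 0 and variance 2. Then $Y_n\approx Q(H)$ means that $Y_n\to Q_\infty$ in law. In particular, terms of order $o_p(\sigma)$ never affect such a statement.

We truncate both the kernel and its conditional second moments, as in Latała and Zinn (2000). For $M>0$ let
$$H_M(x,y)=H(x,y)\,\mathbb I\big[\rho_H(x)\le Mn,\ \rho_H(y)\le Mn,\ |H(x,y)|\le Mn\big].$$
Centering is an orthogonal projection, so $\|\bar H_M\|\le\|H_M\|\le1$, and
$$|\bar H_M|\le4Mn,\qquad\rho_{\bar H_M}\le4Mn,\qquad\|H-\bar H_M\|^2\le1-\|H_M\|^2.\tag{A.1}$$

LEMMA A.1. *If $M=M_n\to\infty$, then $W_m(H)-W_m(\bar H_M)\to0$ in probability.*

PROOF. Let $S=\{\rho_H>Mn\}$. By Markov's inequality, $G(S)\le(Mn)^{-1}$ and $\Pr(|H|>Mn)\le(Mn)^{-2}$. Hence $W_m(H)=W_m(H_M)$ outside an event of probability at most $2/M+4/M^2$.

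Put $q(x)=H_M(x,G)$, which vanishes on $S$. Off $S$ it is minus the integral of the discarded part of $H(x,\cdot)$, so
$$q(x)^2\le\rho_H(x)G(S)+Mn\,G\{y:|H(x,y)|>Mn\}.$$
Thus $Eq^2\le2/(Mn)$. Since $H$ is centered, its integrals over $S^c\times S^c$ and $S\times S$ agree. Therefore
$$|Eq|\le G(S)+E[|H|;|H|>Mn]\le2/(Mn).$$
It follows that
$$W_m(H_M)-W_m(\bar H_M)=2(1-1/m)\sum_i(q(X_i)-Eq)+(m-1)Eq$$
has second moment at most $16/M+16/M^2$. □

We next use the decoupling inequality [de la Peña and Giné (1999), Theorem 3.1.1]. Let $(X_i')$ be an independent copy of the sample, and let $A$ be a symmetric kernel with values in a separable Banach space. For convex nondecreasing $\psi$, each of
$$E\psi\Big(\Big|\sum_{i\ne j}A(X_i,X_j)\Big|\Big),\qquad E\psi\Big(\Big|\sum_{i\ne j}A(X_i,X_j')\Big|\Big)$$
is at most the other with $A$ multiplied by an absolute constant.

With independent random signs, put $\tilde W(A)=m^{-1}\sum_{i\ne j}\epsilon_i\epsilon_j'A(X_i,X_j')$. Symmetrizing each of the two samples in turn gives
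$$E\psi(|W_m(\bar A)|)\le E\psi(C|\tilde W(A)|),\qquad E\psi(|\tilde W(\bar A)|)\le E\psi(C|W_m(\bar A)|).\tag{A.2}$$

LEMMA A.2. *Let $\psi$ be convex and nondecreasing on $[0,\infty)$, with $\psi(0)=0$ and $\psi(cx)\le c^6\psi(x)$ for $c\ge1$. Then, with an absolute constant $C$,*
$$E\psi(|W_m(\bar H_M)|)\le C\,E\psi(|W_m(H)|),\qquad EW_m(\bar H_M)^6\le C(1+M)^6 .$$

PROOF. Let $\Sigma(A)^2=m^{-2}\sum_{i\ne j}A(X_i,X_j')^2$. Given the data, the Khintchine inequalities for Rademacher chaos make both the $L_1$ and the $L_6$ norm of $\tilde W(A)$ comparable to $\Sigma(A)$. By Jensen's inequality and the growth condition, $E\psi(|\tilde W(A)|)$ is then comparable to $E\psi(\Sigma(A))$. Since $\Sigma(H_M)\le\Sigma(H)$, the first claim follows from (A.2).

For the second, expand $E\Sigma(H_M)^6$ as a sum over three index pairs. Sum out one pair at a time, starting with the last and conditioning on the variables in the earlier pairs. Pairs with two, one and no new indices contribute at most $1$, $4M$ and $4M^2$. Thus $E\Sigma(H_M)^6\le(1+2M)^6$. □

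*Sufficiency in* (a). By (L) there is a sequence $M\to0$ with $\|H-H_M\|\to0$. Let $A=\bar H_M$. By (A.1), $\|H-A\|\to0$ and
$$\alpha_n:=EA_{12}^4/n^2+(1+E\rho_A^2)/n\to0.$$
It suffices to compare $W_n(A)$ with $Q(A)$. We use Lindeberg's replacement method, as do Huang et al. (2023).

Write $A=\sum a_k\phi_k\otimes\phi_k$ with $a_k\ne0$. Let $\xi_i=(\phi_k(X_i))_k$, and let $\eta_i$ be independent sequences of independent standard normals. For independent arguments of either type, $[\xi,\zeta]=\sum a_k\xi_k\zeta_k$ converges in $L_2$, and $[\xi_i,\xi_j]=A_{ij}$.

Replace the $\xi_i$ by the $\eta_i$ one at a time. At step $i$, the part of the statistic that involves the $i$th argument is
$$Y(\xi)=\frac2n\sum_{j\ne i}[\xi,\zeta_j],$$
where each $\zeta_j$ is $\xi_j$ or $\eta_j$. Given the $\zeta_j$, the variables $Y(\xi_i)$ and $Y(\eta_i)$ have mean zero and equal variances.

Given $\xi$, the summands are independent and centered, with variance $\sum a_k^2\xi_k^2$. The second moment of this variance is $E\rho_A^2$ if $\xi=\xi_i$, and at most 3 if $\xi=\eta_i$. Each summand has fourth moment at most $\max(EA_{12}^4,3E\rho_A^2,9)$. Hence $EY^2\le4/n$ and $EY^4\le C\alpha_n/n$, so $E|Y|^3\le C\sqrt{\alpha_n}/n$. By Taylor's formula, the $n$ replacements change the characteristic function at $t$ by at most $C|t|^3\sqrt{\alpha_n}$.

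Finally, with $Z_k=n^{-1/2}\sum_i\eta_{ik}$,
$$\frac1n\sum_{i\ne j}[\eta_i,\eta_j]=\sum_ka_k(Z_k^2-1)-\frac1n\sum_{i,k}a_k(\eta_{ik}^2-1),$$
and the last term has second moment at most $2/n$.

*Necessity in* (a). Suppose that $W_n(H)\to Q_\infty$ in law. Let $\psi_R(x)=x^5$ on $[0,R]$, continued by its tangent line. This function is Lipschitz and $W_n(H)$ is bounded in $L_2$, so
$$E\psi_R(|W_n(H)|)\to E\psi_R(|Q_\infty|)\le E|Q_\infty|^5.$$
Also $x^5\le\psi_R(x)+x^6/R$. Apply both parts of Lemma A.2, let $n\to\infty$, and then let $R\to\infty$. For every fixed $M$ we obtain
$$\limsup_nE|W_n(\bar H_M)|^5\le C\,E|Q_\infty|^5.$$
The right side is free of $M$. We can therefore choose $M_n\to\infty$ so slowly that $W_n(A)$, with $A=\bar H_{M_n}$, is bounded in $L_5$.

By Lemma A.1, $W_n(A)\to Q_\infty$ in law, and hence with four moments. Convergence of second moments gives $\|A\|\to1$, so $\|H-A\|\to0$ by (A.1). Thus $EQ(A)^4$ and $EW_n(A)^4$ have the same limit. Lemma 1 now forces
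$$EA_{12}^4=o(n^2),\qquad3E\rho_A^2+6EA_{12}^2A_{13}A_{23}=o(n).$$
Integrating over $X_3$ and applying the Cauchy–Schwarz inequality gives
$$|EA_{12}^2A_{13}A_{23}|\le(EA_{12}^4)^{1/2}\|A\|^2=o(n).$$
So $E\rho_A^2=o(n)$. By Markov's inequality $A$ satisfies (L), and therefore so does $H$.

*Part* (b). Sufficiency follows from (a), because (L) at $n$ implies (L) at $2n$, and $D_{2n}$ is the average of two independent copies of $D_n$. For necessity it is enough, again by (a), to show that $D_n\to0$ in probability and $c_n\to0$.

The sequence $D_n$ is tight. Along a subsequence, $c_n\to c$ and $(W_n(H),D_n)\to(W,D)$ in law. Here $EW^2\le2$ and $W+D+c$ has the law of $Q_\infty$. So $D$ has finite variance. It is also infinitely divisible, say with Lévy measure $\nu$.

By the convergence criterion for triangular arrays [Gnedenko and Kolmogorov (1954), Section 25], for all but countably many $M$ the truncation $f'=f\,\mathbb I[|f|\le Mn]$ satisfies
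$$n\Pr(f'\ne f)\to\nu(|x|>M),\qquad Ef'\to ED-\int_{|x|>M}x\,d\nu,$$
$$n^{-1}\operatorname{Var}f'\to\operatorname{Var}D-\int_{|x|>M}x^2\,d\nu .$$
Let this truncation level grow slowly, and let $D_m'$ be the sample mean of $f'$. Then $\Pr(D_m'\ne D_m)\to0$, and $D_n'\to D$ with two moments. So the squares of $D_n'$, and hence those of $D_{2n}'$, are uniformly integrable.

Pass to a further subsequence on which $\|H_M\|^2\to w_M$ for each integer $M$. Let $w=\sup w_M$, and choose $M_n\to\infty$ with $\|H_{M_n}\|^2\to w$. The truncations are nested, so $\|H_{M_n}-H_M\|^2\to w-w_M$. Thus, with $A=\bar H_{M_n}$, the variables $W_m(A)$ are eventually arbitrarily close in $L_2$ to the variables $W_m(\bar H_M)$, which are bounded in $L_6$. Their squares are therefore uniformly integrable as well.

By Lemma A.1, $W_m(A)+D_m'+c_nn/m$ converges to $Q_\infty$ in law, and so with two moments. Its two random terms are uncorrelated. Hence, for both $m=n,2n$,
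$$ED+c\,n/m=0,\qquad 2\|A\|^2+(n/m)\operatorname{Var}D\to2 .$$
It follows that $c=ED=\operatorname{Var}D=0$. □

### A.2. Proof of Theorem 1.

Parts (a) and (b) follow from (3.1) and Proposition 1, with $f(x)=H(x,x)-\tau$ and $c_n=0$. To prove (3.1), reparametrize so that $J=I$. By tightness we may work on the event $\sqrt m|\hat\theta-\theta|\le R$, for a fixed large $R$.

Put $\Delta=\sqrt m(G_{\hat\theta}-G)$, $s=u^T\mathbb G_mu$ and $\mathcal R(A,\nu)=A(\nu,\nu)-2A(\mathbb G_m,\nu)$. Expanding the quadratic forms gives
$$\begin{aligned}T_m&=V_m(\bar K_{\hat\theta})+\mathcal R(K_{\hat\theta},\Delta),\\ T_m^\circ&=W_m(\bar K_{\hat\theta})+(1-1/m)\,\mathcal R(K_{\hat\theta},\Delta),\\ V_m(H)&=V_m(\bar K)+\mathcal R(K,sG).\end{aligned}\tag{A.3}$$
For a signed measure let $\|\nu\|_*=\|d\nu/d\Gamma\|_\Gamma$. Then
$$|A(\nu,\nu')|\le\|A\|_\Gamma\|\nu\|_*\|\nu'\|_*,\qquad|A(\mathbb G_m,\nu)|\le\|A(\mathbb G_m,\cdot)\|_\Gamma\|\nu\|_*,\tag{A.4}$$
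and $E\|A(\mathbb G_m,\cdot)\|_\Gamma^2\le\|A\|_\Gamma^2$ for nonrandom $A$.

*The fitted measure.* For $|t|\le R$ write $g=g_\theta$, $g'=g_{\theta+t/\sqrt m}$ and $b=\frac12t^Tu\sqrt g$. Then
$$\sqrt m(g'-g)-t^Tu\,g=\big\{\sqrt m(\sqrt{g'}-\sqrt g)-b\big\}(\sqrt{g'}+\sqrt g)+b(\sqrt{g'}-\sqrt g).$$
Since $g,g'\le\gamma$, differentiability in quadratic mean shows that the first term is the density of a measure whose $\|\cdot\|_*$ norm tends to zero uniformly in $t$.

The squared norm for the second term is $\frac14\int(t^Tu)^2\omega\,dG$, where $\omega=(\sqrt{g'}-\sqrt g)^2/\gamma$. Here $0\le\omega\le1$ and $\int\omega\,dG\le\int(\sqrt{g'}-\sqrt g)^2d\mu$, so this norm also tends to zero uniformly.

By (M), then, $\|\Delta-sG\|_*=o_p(1)$, while $\|sG\|_*\le\|s\|=O_p(1)$. Now (A.4) gives $\mathcal R(K,\Delta)=\mathcal R(K,sG)+o_p(\sigma)$, and both sides are $O_p(\sigma)$.

*The fitted kernel.* Let $A_t=K_{\theta+t/\sqrt m}-K$. We claim that the supremum over $|t|\le R$ of each of
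$$\|A_t\|_\Gamma,\qquad\frac1m\sum_i|\bar A_t(X_i,X_i)|,\qquad|W_m(\bar A_t)|,\qquad\|A_t(\mathbb G_m,\cdot)\|_\Gamma$$
has expectation $o(\sigma)$. For the first two this follows from $|A_t|\le R^a\dot K$.

For the other two, apply (A.2) and ordinary symmetrization, in the supremum norm over $t$. This replaces the processes by $\tilde W(A_t)$ and $m^{-1/2}\sum\epsilon_iA_t(X_i,\cdot)$, which vanish at $t=0$. Given the data, the Khintchine–Kahane inequalities bound the $L_q$ norms of their increments by $C_qN|t-t'|^a$. In each case $N$ is a function of the data with $EN^2\le\|\dot K\|_\Gamma^2$. Kolmogorov's continuity criterion, with $qa>p$, bounds the conditional expected supremum by $CN$. This proves the claim.

By (A.4), we may thus replace $K_{\hat\theta}$ by $K$ in (A.3), at a cost $o_p(\sigma)$. The first half of (3.1) follows.

*The diagonal.* The same steps give
$$T_m^\circ=W_m(H)-\frac1m\sum_i(\bar K-H)(X_i,X_i)+o_p(\sigma).$$
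With $k=\bar Ku$, we have $(\bar K-H)(x,x)=2u(x)^Tk(x)-u(x)^TE[ku^T]u(x)$. This has mean $\langle K,P\rangle$. After division by $\sigma$ it is uniformly integrable, because $u$ is a fixed square-integrable function and $\|k\|=O(\sigma)$. The weak law for uniformly integrable arrays completes the proof. □

### A.3. Proof of Theorem 2.

Reparametrize so that $J=I$. The model consists of the densities $e^f$ relative to $G$ with $f$ in the range $\mathcal E$ of $P^*$. Put
$$s=P(\mathbb G_m,\cdot),\qquad v=s/\sqrt m,\qquad\eta=\sqrt{\kappa/m},\qquad\delta=\kappa^{3/2}/m.$$
Both $\eta$ and $\delta$ tend to zero. For each $x$, the variable $v(x)/\eta$ is a sum of independent centered terms, each bounded by $\eta$, with total variance at most 1. Its exponential moments are therefore bounded uniformly in $x$ and $n$. Writing $\|\cdot\|_4$ for the $L_4(G)$ norm, we get from Fubini's theorem
$$\big\|\,|v|^je^{|v|}\big\|_4=O_p(\eta^j),\qquad j=1,2,3.\tag{A.5}$$

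*The likelihood equations.* These say that $P^*e^f=1+v$. With $f=v+w$ and $N(f)=e^f-1-f$, they become
$$w=-P^*N(v+w),\qquad w\in\mathcal E.$$
If $|w|\le1$, then $|N(v+w)|\le C(v^2e^{|v|}+w^2)$. Moreover $\sup|w|\le\sqrt\kappa\|w\|_4$ on $\mathcal E$. So there is a constant $C_0\ge1$ such that
$$\|P^*N(v+w)\|_4\le C_0\big(\|v^2e^{|v|}\|_4+\sqrt\kappa\|w\|_4^2\big)$$
whenever $\sqrt\kappa\|w\|_4\le1$.

Let $\zeta=2C_0\|v^2e^{|v|}\|_4=O_p(\eta^2)$. Since $\sqrt\kappa\eta^2=\delta$, we have $2C_0\sqrt\kappa\zeta\le1$ with probability tending to one. On that event the map $w\mapsto-P^*N(v+w)$ sends the $L_4$ ball of radius $\zeta$ in $\mathcal E$ into itself. Brouwer's theorem gives a fixed point. By strict concavity of the likelihood, it is the maximum likelihood estimate.

*The expansion.* The measure $\hat F-G_{\hat\theta}$ annihilates $\mathcal E$, so $K$ can be replaced by $H$ in $T_m$. The operator $H$ also annihilates $\mathcal E$. With $r=\sqrt mN(f)$ and $z=H(\mathbb G_m,\cdot)$, it follows that
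$$T_m=V_m(H)-2\langle z,r\rangle+\langle r,Hr\rangle.\tag{A.6}$$
Split $r=r_1+r_2+r_3$, where
$$r_1=\frac{\ell}{2\sqrt m},\qquad r_2=\frac{s^2-\ell}{2\sqrt m},\qquad r_3=\sqrt m\,\{N(f)-v^2/2\}.$$
We show that $\langle z,r_j\rangle$ and $\langle r_j,Hr_j\rangle$ are $o_p(\sigma)$ for $j=2,3$.

For $r_3$, use $|N(f)-v^2/2|\le|vw|+C(w^2+|v|^3e^{|v|})$. By (A.5), $\|r_3\|=O_p(\sqrt m\eta^3)=O_p(\delta)$. This suffices, since $E\|z\|^2=\sigma^2$.

The term $r_2$ need not be small in norm. Let $\Pi(x,y)=P(x,y)^2$, a nonnegative definite kernel. Its rows integrate to $\ell$, so its operator norm is at most $\kappa$. Also $\|\Pi\|^2\le\kappa^2p\le\kappa^3$. The function $s^2$ has mean $\ell$ and covariance operator
$$2(1-1/m)\Pi+m^{-1}(\Pi\Pi-\ell\otimes\ell)\le3\Pi,$$
where the inequality is between operators. Hence $E\langle r_2,Hr_2\rangle\le\langle H,\Pi\rangle/m\le\sigma\delta$.

Next, $\langle z,r_2\rangle=(2m^2)^{-1}\sum_{i,j,k}a_{ijk}$, with
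$$a_{ijk}=\int H(X_i,y)\big\{P(X_j,y)P(X_k,y)-\mathbb I[j=k]\ell(y)\big\}\,dG(y).$$
Unless $i=j=k$, this has conditional mean zero in each observation that it involves. When $i$ equals exactly one of $j$ and $k$, the reason is that $Hu=0$. Such terms are therefore orthogonal when their index sets differ. Their second moments are bounded as follows.

- For distinct indices, $Ea_{ijk}^2=\operatorname{trace}(H\Pi H)\le\kappa\sigma^2$.
- For $j=k\ne i$, the bound is $\operatorname{trace}(H\Pi\Pi H)\le\kappa^2\sigma^2$.
- For $i=j\ne k$ or $i=k\ne j$, the bound is $E[H(X_1,X_2)^2P(X_1,X_2)^2]\le\kappa^2\sigma^2$, because $P$ is a projection.

Together these terms contribute $O_p(\sigma\eta)$ to $\langle z,r_2\rangle$. Finally $|a_{iii}|\le2\kappa^{3/2}\rho_H(X_i)^{1/2}$, so the remaining terms contribute $O_p(\sigma\delta)$.

Put $c_n=\langle\ell,H\ell\rangle/(4n)$ and $L_m=m^{-1}\sum_i(H\ell)(X_i)$. The triangle inequality for the seminorm $\langle r,Hr\rangle^{1/2}$ turns (A.6) into
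$$T_m=V_m(H)-L_m+c_nn/m+o_p(\sigma+c_n).\tag{A.7}$$
Here $EL_m=0$ and $EL_m^2=\|H\ell\|^2/m\le4\sigma c_n$.

*Conclusion.* Under (B), (A.7) gives $T_m=V_m(H)+o_p(\sigma)$. Proposition 1 then shows that the approximation in (b) is equivalent to (L) and (D). It remains to prove that (B) is necessary in each part. Along a subsequence, either $c_n=O(\sigma)$ or $c_n/\sigma\to\infty$.

Suppose that $c_n=O(\sigma)$. The expansion in (a) makes $(c_n-L_n)/\sigma$ tend to zero in probability. This sequence is bounded in $L_2$, so its mean $c_n/\sigma$ tends to zero. The approximation in (b) gives the same conclusion by Proposition 1(b), applied to the function $H(x,x)-\tau-(H\ell)(x)$.

Suppose that $c_n/\sigma\to\infty$. Then $(T_m-V_m(H))/c_n\to n/m$ in probability, which rules out the expansion in (a). Let $D_m=m^{-1}\sum H(X_i,X_i)-\tau$. The approximation in (b) would give $D_n/c_n\to-1$ and $D_{2n}/c_n\to-1/2$ in probability. This is impossible, because $D_{2n}$ is the average of two copies of $D_n$. □

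### A.4. Proof of Theorem 3.

Let $\vartheta_n$ be nonrandom grid points with $\sqrt n(\vartheta_n-\theta)\to t$. Let $H$ be $H_{\vartheta_n}$ scaled to have norm one, and put $W=W_n(H)$ and $S=n^{-1/2}\sum u_{\vartheta_n}(X_i)$.

LEMMA A.3. *Under $G_{\vartheta_n}$, every limit law of $(W,S)$ is a product law with second factor $N(0,J)$.*

PROOF. Fix a vector $c$ and let $f=c^Tu_{\vartheta_n}$. Both $\sqrt{g_{\vartheta_n}}$ and $u_{\vartheta_n}\sqrt{g_{\vartheta_n}}$ converge in $L_2(\mu)$. Hence $f^2$ is uniformly integrable and $Ef^2\to c^TJc$.

Fix $b$ and let $\varphi(a)=E\exp(iac^TS+ibW)$. Write $ac^TS+bW=Y+\Delta$, where $Y$ does not involve $X_1$ and
$$\Delta=\frac{af(X_1)}{\sqrt n}+\frac{2b}n\sum_{j\ge2}H(X_1,X_j).$$
For bounded $a$ we have $E\Delta^2\le C/n$. By symmetry, $\varphi'(a)=i\sqrt nE[f(X_1)e^{iY+i\Delta}]$. Given $X_2,\ldots,X_n$, the mean of $f(X_1)$ is zero. By score-centering, the conditional mean of $f(X_1)\Delta$ is $aEf^2/\sqrt n$.

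Since $|e^{i\Delta}-1-i\Delta|\le\min(\Delta^2,2|\Delta|)$, we get, for every $M$,
$$|\varphi'(a)+aEf^2\,Ee^{iY}|\le CM/\sqrt n+C\,E[f^2;|f|>M]^{1/2}.$$
Also $|Ee^{iY}-\varphi(a)|\le E|\Delta|\to0$. Thus $\varphi'(a)+a\,c^TJc\,\varphi(a)\to0$ uniformly on $[0,1]$. Integrating gives $\varphi(1)-e^{-c^TJc/2}\varphi(0)\to0$, which proves the lemma. □

We use three standard facts about regular models [Bickel et al. (1993), Section 2.1]. The product laws under $\theta$ and $\vartheta_n$ are mutually contiguous. The log likelihood ratio of the first to the second is $-t^TS-t^TJt/2+o_p(1)$. Finally, $S=\mathbb G_nu-Jt+o_p(1)$, so that $\sqrt n(\hat\theta-\vartheta_n)=J^{-1}S+o_p(1)$.

Take a subsequence along which $W$ converges in law under $\vartheta_n$. By Lemma A.3 and Le Cam's third lemma, $W$ has the same limit under $\theta$. It is moreover asymptotically independent of $\sqrt n(\hat\theta-\vartheta_n)$, whose limit is $N(-t,J^{-1})$.

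The event $\tilde\theta=\vartheta_n$ says that this vector lies in the unit cube centered at zero. So the event has a positive limiting probability, and conditioning on it does not change the limit of $W$. Now apply Proposition 1(a) under $G_{\vartheta_n}$. It shows that the conditional Kolmogorov distance at $\vartheta_n$ tends to zero if and only if $\Lambda_n(\vartheta_n)\to0$.

By passing to subsequences, this equivalence holds for every grid sequence with $\vartheta_n-\theta=O(n^{-1/2})$. Along each such sequence $\Pr(\tilde\theta=\vartheta_n)$ stays away from zero, and $\sqrt n(\tilde\theta-\theta)$ is tight. Hence a sequence of functions evaluated at $\tilde\theta$ tends to zero in probability exactly when it tends to zero along all such grid sequences. The theorem follows. □
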